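\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hu}{{\widehat{u}}}
\newcommand{\hv}{{\widehat{v}}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nopagebreak\smallskip\noindent\ignorespaces}

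\begin{document}

\title{The Master L\'evy Measure by Counting Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem for the master
L\'evy measure of an infinitely divisible field with an arbitrary index set.
The measure is written down explicitly, as the expected number of jumps of a
field-valued L\'evy process, so that no pre-measure has to be extended and no
truncated measures have to be glued. We also prove, directly from the
definitions, the criterion of Barndorff-Nielsen, Sauri and Szozda for a
Volterra field to be selfdecomposable or to lie in an Urbanik class.

\medskip\noindent\textit{AMS Subject Classification:} 60E07, 60G51, 60G60
\end{abstract}

\section{Introduction}

The L\'evy measure of an infinitely divisible (ID) law on $\bR^d$ has two
classical descriptions. It is the measure in the L\'evy-Khintchine formula, and
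by the work of L\'evy and of \citet{Ito42} it is the mean number of jumps per
unit time of the associated L\'evy process. For an ID field $(X_u)_{u\in U}$
the L\'evy measure should live on the path space $\bR^U$. It was introduced by
\citet{Lee67} and \citet{Mar70} on a $\sigma$-ring, and developed on the full
cylindrical $\sigma$-algebra by Rosi\'nski, whose results are published in
\citet{Ros18}. Under the name \emph{master L\'evy measure} it is the foundation
of the study of selfdecomposable fields by \citet{BSS15}, where the existence
and uniqueness theorem appears as Theorem~3.4.

The obstacle to existence is that the L\'evy measures of the finite-dimensional
distributions may be infinite and are consistent only away from the origin, so
Kolmogorov's theorem does not apply to them. \citet{BSS15} define a set
function on a ring of cylinders, prove that it is well defined and finitely
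additive, obtain countable additivity by compact approximation, and apply
Carath\'eodory's theorem. Uniqueness takes three further lemmas. The shortest
earlier proof known to us is that of \citet[Theorem~2.8]{Ros18}. For every
finite set of indices and every $\varepsilon>0$ he cuts out the paths that are
bounded by $\varepsilon$ at those indices, and extends what remains by
Kolmogorov's theorem. He then shows that the supremum of all these extensions
is a measure with the right projections.

Both arguments start from the first description of the L\'evy measure. We start
from the second. Unlike their L\'evy measures, the L\'evy \emph{processes}
attached to the finite-dimensional distributions have consistent laws. They can
therefore be realized as the coordinates of one process $Z$, and we put
\[
  \nu(A)=\bE\,\#\{t\in(0,1]:\Delta Z(t)\in A\},\qquad A\in\cB(\bR)^U .
\]
Countable additivity is automatic for the mean of a counting measure, and the
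projections are right because the projection of a jump is the jump of the
projection. What is left to check is that the count is a random variable.

The ingredients are not new. The process $Z$ is the field-valued L\'evy process
of \citet[Section~6]{BSS15}, who derive it from the master L\'evy measure; we
reverse that order. Jumps have been counted in infinite dimensions before, for
instance by \citet{AR10} for projections of cylindrical L\'evy processes and by
\citet{Bau15} in locally convex Suslin spaces. Our observation is that the
count makes sense on the whole cylindrical $\sigma$-algebra, with no topology
or separability, and that this proves the theorem. The price is the use of
textbook facts on L\'evy processes in $\bR^d$, which the two earlier proofs do
not need.

Section~\ref{sec:background} lists these facts. Section~\ref{sec:master}
contains the proof of the main theorem, followed by Rosi\'nski's sharper
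uniqueness statement. Section~\ref{sec:volterra}, which can be read
independently, gives a short proof of the other principal result of
\citet{BSS15}, their Theorem~4.8 on Volterra fields.
Section~\ref{sec:conclusion} sums up. An appendix, not used elsewhere, shortens
the gluing argument for readers who wish to avoid L\'evy processes.

\section{Background}\label{sec:background}

Here we fix the notation and state the classical results that we use, apart
from Kolmogorov's extension theorem for probability measures.

\subsection{ID fields}

Let $U$ be any non-empty set and $\hU$ the family of its non-empty finite
subsets. We write $\cB(\bR)^U$ for the cylindrical $\sigma$-algebra of $\bR^U$,
$\pi_C$ for the projection onto $\bR^C$, and $0$ for the origin of any of these
spaces. Every $A\in\cB(\bR)^U$ depends on countably many coordinates only. In
particular, there is a non-empty countable set $C_A\subset U$ such that
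\begin{equation}\label{eq:countable}
  \pi_{C_A}(x)=0\quad\Longrightarrow\quad \ind_A(x)=\ind_A(0).
\end{equation}

A real-valued field $X=(X_u)_{u\in U}$ is ID if, for each $n$, its law $\cL(X)$
is that of a sum of $n$ independent identically distributed fields. Each vector
$X_\hu=(X_u)_{u\in\hu}$, $\hu\in\hU$, is then ID. It has a unique
characteristic triplet $(\gamma_\hu,B_\hu,\nu_\hu)$, given by
\[
  \log\bE e^{i\langle\theta,X_\hu\rangle}
  =i\langle\theta,\gamma_\hu\rangle-\tfrac12\langle\theta,B_\hu\theta\rangle
  +\int_{\bR^\hu}\bigl[e^{i\langle\theta,x\rangle}-1
   -i\langle\theta,\tau(x)\rangle\bigr]\,\nu_\hu(dx),
\]
where $\tau(x)=(x_u/(1\vee|x_u|))_{u\in\hu}$, $\nu_\hu(\{0\})=0$ and
$\int 1\wedge|x|^2\,\nu_\hu(dx)<\infty$; see \citet[Section~8]{Sato99}. For
$\hu\subset\hv$, set $\theta_v=0$ for $v\notin\hu$ in the formula for $X_\hv$.
As $\tau$ acts coordinatewise, uniqueness of the triplet gives
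\begin{equation}\label{eq:consistent}
  \gamma_\hu=\gamma_\hv|_{\hu},\qquad
  B_\hu=B_\hv|_{\hu\times\hu},\qquad
  \nu_\hu=\nu_\hv\circ\pi_\hu^{-1}\ \text{ on }\bR^\hu\setminus\{0\}.
\end{equation}

\subsection{L\'evy processes in \texorpdfstring{$\bR^d$}{Rd}}

A \emph{L\'evy process in law} is a process $(Y(t))_{t\ge0}$ that starts at
zero, is continuous in probability, and has independent stationary increments.
For a c\`adl\`ag path we write $\Delta Y(t)=Y(t)-Y(t-)$.

\begin{enumerate}[(F1)]
\item Every ID law on $\bR^d$ is the law at time $1$ of a L\'evy process in
  law, and it determines the finite-dimensional distributions of that process.
  Any such process has a modification all of whose paths are c\`adl\`ag
  \citep[Theorems~7.10 and~11.5]{Sato99}.
\item If $Y$ is a c\`adl\`ag L\'evy process in $\bR^d$ and $Y(1)$ has L\'evy
  measure $\lambda$, then $\bE\,\#\{t\in(0,1]:\Delta Y(t)\in D\}=\lambda(D)$
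  for every Borel set $D\subset\bR^d\setminus\{0\}$
  \citep[Theorem~19.2(i)]{Sato99}.
\item If $Y$ is a real process with c\`adl\`ag paths, there are countably many
  $(0,1]$-valued random variables whose values include, for every $\omega$, all
  jump times of $Y$ in $(0,1]$ \citep[Proposition~I.1.32]{JS03}. One may take,
  for $k,n\ge1$, the $k$-th time in $(0,1]$ at which $|\Delta Y|>1/n$, or $1$
  if there is none.
\end{enumerate}

\section{The master L\'evy measure of an ID field}\label{sec:master}

This section contains the main theorem, stated as in
\citet[Theorem~3.4]{BSS15}, and its proof.

\subsection{Existence and uniqueness}

\begin{definition}
A measure $\nu$ on $\cB(\bR)^U$ \emph{does not charge zero} if
$\nu(\{\pi_{U_0}=0\})=0$ for some countable $U_0\subset U$.
\end{definition}

\begin{theorem}[Rosi\'nski]\label{thm:master}
Let $X=(X_u)_{u\in U}$ be an ID field with triplets
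$(\gamma_\hu,B_\hu,\nu_\hu)$. There are unique functions
$\Gamma\colon U\to\bR$ and $B\colon U\times U\to\bR$ that restrict to
$\gamma_\hu$ and $B_\hu$ for every $\hu\in\hU$. There is a measure $\nu$ on
$(\bR^U,\cB(\bR)^U)$ such that
\begin{equation}\label{eq:marginals}
  \nu(\pi_\hu^{-1}(D))=\nu_\hu(D),\qquad
  D\in\cB(\bR^\hu\setminus\{0\}),\ \hu\in\hU,
\end{equation}
and
\begin{equation}\label{eq:integrable}
  \int_{\bR^U}1\wedge x_u^2\,\nu(dx)<\infty,\qquad u\in U.
\end{equation}
Among the measures that do not charge zero, at most one satisfies
\eqref{eq:marginals}.
\end{theorem}

\begin{proof}
The values $\Gamma(u)=\gamma_{\{u\}}$ and $B(u,v)=B_{\{u,v\}}(u,v)$ are forced,
and by \eqref{eq:consistent} they have the required restrictions. Also,
\eqref{eq:integrable} follows from \eqref{eq:marginals} with $\hu=\{u\}$. So
only \eqref{eq:marginals} is at issue.

\step{Step 1: Running the field in time}
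For $\hu\in\hU$ let $Z^\hu$ be a L\'evy process in law with
$Z^\hu(1)\overset{d}{=}X_\hu$. If $\hu\subset\hv$, then $\pi_\hu(Z^\hv)$ is
another such process, so by (F1) it has the same law as $Z^\hu$. Kolmogorov's
theorem, with index set $U\times[0,\infty)$, therefore yields random variables
$Z_u(t)$ on one probability space such that $Z_\hu=(Z_u)_{u\in\hu}$ has the law
of $Z^\hu$ for every $\hu$. For each $u$ separately, replace $Z_u$ by a
modification all of whose paths are c\`adl\`ag. No finite-dimensional
distribution changes, so every $Z_\hu$ is now a c\`adl\`ag L\'evy process with
L\'evy measure $\nu_\hu$.

\step{Step 2: Counting the jumps}
Put $\Delta Z(t)=(\Delta Z_u(t))_{u\in U}\in\bR^U$ and
\[
  N(A)\coloneqq\#\{t\in(0,1]:\Delta Z(t)\in A\}\in\{0,1,\dots,\infty\},
  \qquad A\in\cB(\bR)^U.
\]
For every $\omega$ this is a measure in $A$. To see that $N(A)$ is a random
variable, use (F3) to choose random times $T_1,T_2,\ldots$ in $(0,1]$ that
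include all jump times in $(0,1]$ of the countably many processes $Z_u$,
$u\in C_A$. At every other $t\in(0,1]$ we have
$\ind_A(\Delta Z(t))=\ind_A(0)$, by \eqref{eq:countable}. Hence
$N(A)\equiv\infty$ if $0\in A$, and otherwise
\[
  N(A)=\sum_{j\ge1}\ind_A(\Delta Z(T_j))\,
  \ind_{\{T_j\ne T_i\text{ for all }i<j\}}.
\]
Each coordinate $\Delta Z_u(T_j)$, $u\in U$, is a random variable, because
$Z_u$ and its left limits are jointly measurable in $(t,\omega)$. So
$\Delta Z(T_j)$ is measurable as a map into $(\bR^U,\cB(\bR)^U)$, and the sum is
measurable.

By monotone convergence, $\nu(A)\coloneqq\bE N(A)$ is a measure. For
$D\in\cB(\bR^\hu\setminus\{0\})$, (F2) gives
\[
  \nu(\pi_\hu^{-1}(D))=\bE\,\#\{t\in(0,1]:\Delta Z_\hu(t)\in D\}=\nu_\hu(D).
\]

\step{Step 3: Uniqueness}
We claim that any two solutions $\rho,\rho'$ of \eqref{eq:marginals} satisfy
\begin{equation}\label{eq:agree}
  \rho(A)=\rho'(A)\qquad\text{for all }A\in\cB(\bR)^U\text{ with }0\notin A.
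\end{equation}
Let $E=\{x:|x_u|>1/n\}$, where $u\in U$ and $n\ge1$. The intersection of $E$
with a cylinder is a cylinder that avoids $0$. By \eqref{eq:marginals}, the
measures $\rho(\,\cdot\cap E)$ and $\rho'(\,\cdot\cap E)$ are thus finite and
agree on the algebra of cylinders, so they are equal. If $0\notin A$, then by
\eqref{eq:countable} the countably many sets $E$ with $u\in C_A$ cover $A$.
Splitting $A$ into disjoint measurable pieces, each inside one of these sets,
proves \eqref{eq:agree}.

If neither measure charges zero, let $U_0$ be the union of the two countable
sets that witness this. Then, for every $A\in\cB(\bR)^U$,
\[
  \rho(A)=\rho(A\cap\{\pi_{U_0}\ne0\})=\rho'(A\cap\{\pi_{U_0}\ne0\})=\rho'(A).
  \qedhere
\]
\end{proof}

\begin{remark}
Step~1 may involve uncountably many null sets, but their union is never needed:
the paths are c\`adl\`ag for every $\omega$, and (F2) is applied to finitely
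many coordinates at a time. Note also that the times without a jump are
counted, so that $\nu\circ\pi_\hu^{-1}=\nu_\hu+\infty\cdot\delta_0$. This
infinite atom absorbs the mass that projections send to the origin, which is
why the lack of projectivity causes no trouble.
\end{remark}

\subsection{The smallest solution}

A solution of \eqref{eq:marginals} that does not charge zero need not exist, as
uncountably many independent Poisson variables show. For this reason
\citet{Ros18} uses the weaker normalization $\rho=\rho^0$, where
\[
  \rho^0(A)\coloneqq\sup\{\rho(A\cap H):H\in\cB(\bR)^U,\ 0\notin H\}
\]
is the inner measure of $A\setminus\{0\}$. Applying this operation to the
measure $\nu$ of Step~2 removes the surplus mass at the origin and recovers his
Theorem~2.8.

\begin{corollary}
The measure $\nu^0$ is the smallest solution of \eqref{eq:marginals}, and the
only solution $\rho$ with $\rho=\rho^0$. If some solution does not charge zero,
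it equals $\nu^0$.
\end{corollary}

\begin{proof}
The measures $\nu(\,\cdot\cap H)$ form an upward directed family, so their
supremum $\nu^0$ is a measure. It agrees with $\nu$ on the sets that avoid $0$.
Hence it solves \eqref{eq:marginals}, and $(\nu^0)^0=\nu^0$. By
\eqref{eq:agree}, every solution $\rho$ satisfies $\nu^0=\rho^0\le\rho$. If
$\rho$ does not charge zero, the choice $H=\{\pi_{U_0}\ne0\}$ gives
$\rho^0=\rho$.
\end{proof}

\section{Selfdecomposability of Volterra fields}\label{sec:volterra}

\citet{BSS15} use the master L\'evy measure and a dilation criterion to pass
selfdecomposability from a L\'evy basis to a Volterra field, and they use
linear approximation for the converse. In this section we show that their
approximation idea, applied to the decomposition itself, gives both directions
for all Urbanik classes at once.

\subsection{Urbanik classes and Volterra fields}

Let $\bL_{-1}(\bR^U)$ be the class of all laws on $\bR^U$. For $m\ge0$, we
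write $\cL(X)\in\bL_m(\bR^U)$ if for every $q>1$
\begin{equation}\label{eq:sd}
  X\overset{d}{=}q^{-1}X'+V,
\end{equation}
where $X'$ is a copy of $X$, and $V$ is independent of $X'$ and has its law in
$\bL_{m-1}(\bR^U)$. These are the \emph{Urbanik classes}; $\bL_0$ consists of
the selfdecomposable laws.

Let $L=(L(A))_{A\in\cR}$ be a L\'evy basis, that is, an independently scattered
ID random measure on a $\delta$-ring $\cR$ of subsets of a set $\cS$, countably
many of which cover $\cS$. The integral $\int g\,dL$ of \citet{RR89} is linear
in $g$, and is by definition a limit in probability of integrals of simple
functions. Fix $p\ge0$ with $\bE|L(A)|^p<\infty$ for all $A\in\cR$, and let
$\cL_{\Phi_p}$ be their Musielak-Orlicz space, which consists of the
$L$-integrable functions whose integral has a finite $p$-th moment. The only
property of its topology that we need is that $g_n\to g$ in $\cL_{\Phi_p}$
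implies $\int g_n\,dL\to\int g\,dL$ in probability \citep[Theorem~3.3]{RR89}.

Given $L$-integrable functions $f(u,\cdot)$, the associated \emph{Volterra
field} is
\begin{equation}\label{eq:volterra}
  X_u=\int_\cS f(u,s)\,L(ds),\qquad u\in U.
\end{equation}

\subsection{Inheritance and identification}

\begin{condition}\label{cond}
For every $A\in\cR$, the function $\ind_A$ lies in the closed linear span of
$\{f(u,\cdot)\}_{u\in U}$ in $\cL_{\Phi_p}$.
\end{condition}

\begin{theorem}[Barndorff-Nielsen, Sauri and Szozda]\label{thm:volterra}
Let $X$ be given by \eqref{eq:volterra} and let $m\ge0$. If
$\cL(L)\in\bL_m(\bR^\cR)$, then $\cL(X)\in\bL_m(\bR^U)$. Under
Condition~\ref{cond} the converse holds as well.
\end{theorem}

Both implications are instances of one lemma.

\begin{lemma}\label{lem:span}
Let $X=(X_u)_{u\in U}$ and $Y=(Y_r)_{r\in R}$ be fields such that each $Y_r$ is
a limit in probability of finite linear combinations of the $X_u$. If
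$\cL(X)\in\bL_m(\bR^U)$, then $\cL(Y)\in\bL_m(\bR^R)$.
\end{lemma}

\begin{proof}
Choose linear forms $a_{r,n}$, each involving finitely many coordinates, with
$a_{r,n}(X)\to Y_r$ in probability. For a field $W$ indexed by $U$, put
$TW=(\lim_n a_{r,n}(W))_{r\in R}$ whenever all these limits exist in
probability. By the Cauchy criterion, the existence of $TW$ depends only on
$\cL(W)$. So does its law, since its finite-dimensional distributions are weak
limits of laws determined by $\cL(W)$.

We use induction on $m$, the case $m=-1$ being trivial. Given $q>1$, take $X'$
and $V$ as in \eqref{eq:sd} and put $X''=q^{-1}X'+V$. Both $X'$ and $X''$ are
copies of $X$, so $TX'$ and $TX''$ exist and are copies of $Y$. Since
$V=X''-q^{-1}X'$, the field $TV$ exists too, and
\[
  Y\overset{d}{=}TX''=q^{-1}TX'+TV.
\]
The fields $TX'$ and $TV$ are independent because $X'$ and $V$ are. The
induction hypothesis, applied to $V$ and $TV$, gives
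$\cL(TV)\in\bL_{m-1}(\bR^R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volterra}]
By the definition of the integral, each $X_u$ is a limit in probability of
linear combinations of the $L(A)$. Under Condition~\ref{cond}, continuity of
the integral shows that each $L(A)=\int\ind_A\,dL$ is a limit in probability of
linear combinations of the $X_u$. Apply Lemma~\ref{lem:span} in each case.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Away from the origin, the master L\'evy measure of an ID field is the jump
intensity of the associated L\'evy process, exactly as in finite dimensions.
Taking this as the definition reduces the existence proof to one application of
Kolmogorov's theorem and one measurability check. The criterion for Volterra
fields needs no L\'evy measure, since the Urbanik classes pass to closed linear
spans.

\appendix
\section{Appendix}

One can also solve \eqref{eq:marginals} without (F1)--(F3). The following
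argument keeps the plan of \citet{Ros18}, but replaces his cut-offs by the
weights $w_u(x)=1\wedge x_u^2$, in the spirit of Khintchine's canonical
measure. We write $w\mu$ for the measure with density $w$ with respect to
$\mu$, and we set $0^{-1}=0$.

Fix $u\in U$. The measures $w_u\nu_\hv$, $\hv\ni u$, are finite. They are
projective by \eqref{eq:consistent}, because $w_u(0)=0$. By Kolmogorov's
theorem they are the marginals of a finite measure $\mu_u$ on $\cB(\bR)^U$,
which is carried by $\{x_u\ne0\}$. Moreover $w_u\mu_v=w_v\mu_u$, since both
sides are finite and have the marginals $w_uw_v\nu_\hv$ for
$\hv\supset\{u,v\}$. Put
\[
  w_\hu=\sum_{u\in\hu}w_u,\qquad \mu_\hu=\sum_{u\in\hu}\mu_u,\qquad
  \lambda_\hu=w_\hu^{-1}\mu_\hu,
\]
so that $\lambda_\hu\circ\pi_\hu^{-1}=\nu_\hu$ and
$w_\hu\mu_\hv=w_\hv\mu_\hu$. For $\hu\subset\hv$, multiplying the last
identity by $(w_\hu w_\hv)^{-1}$ shows that the restriction of $\lambda_\hv$ to
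$\{\pi_\hu\ne0\}$ is $\lambda_\hu$. Hence the $\lambda_\hv$ increase with
$\hv$, and their supremum is a measure whose restriction to $\{\pi_\hu\ne0\}$
is again $\lambda_\hu$. This measure satisfies \eqref{eq:marginals}.

\end{document}
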